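\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newcommand\F{\mathbb F}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\Lv{\mathcal L}
\newcommand\Mod{\mathcal M}
\newcommand\sym{\mathfrak X}
\newcommand\lieh{\mathfrak h}
\newcommand\dfn[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Infinite Symmetry Algebras and the Splitting of Monge Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We determine, up to absolute equivalence, which under-determined ODE systems have an infinite dimensional symmetry algebra. Near a generic point, every analytic completely nonholonomic system is absolutely equivalent to the product of a system with finite dimensional symmetry algebra and a number of unconstrained functions. All symmetries descend to the first factor, and at least one unconstrained function occurs if the symmetry algebra is infinite dimensional. Nothing is assumed about the rank, the symbol or the orbits. It follows that a distribution is differentially flat if and only if it is absolutely equivalent to one whose integral curves have no differential invariants. We also classify the rank 3 distributions with infinite dimensional symmetry algebra.

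\section{Introduction}

The under-determined ordinary differential equations
\begin{equation}\label{two}
\frac{dz}{dx}=\Bigl[\frac{dy}{dx}\Bigr]^2\qquad\text{and}\qquad \frac{dz}{dx}=\Bigl[\frac{d^2y}{dx^2}\Bigr]^2
\end{equation}
differ in two respects. The rank 2 distribution of the first has an infinite dimensional symmetry algebra, and the general solution can be written without integration in terms of an arbitrary function. The symmetry algebra of the second is $\mathfrak g_2$ \cite{C1910}, and Hilbert \cite{H} proved that it has no such solution. This is not a coincidence. By Cartan \cite{C1914}, a bracket generating rank 2 distribution can be integrated in closed form exactly when it is a Goursat distribution at generic points. These are also the only ones with an infinite dimensional symmetry algebra \cite{K1}.

Systems with several arbitrary functions are far more varied. Anderson, Nie and Nurowski \cite{ANN} realize the classical simple Lie algebras as the symmetry algebras of Monge equations $\dot z^\alpha=F^\alpha_{ij}\dot y^i\dot y^j$. In their list of non-rigid models the symmetry algebra is infinite dimensional only for jet spaces. Outside parabolic geometry, however, infinite symmetry algebras abound. For instance, every solution of $u_{xy}=u$ is a symmetry of the rank 4 contact distribution on that equation.

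The general results on the size of the symmetry algebra are sufficient conditions for it to be finite dimensional. The basic one is the finiteness of the Tanaka prolongation \cite{T,K1}, which fails exactly when $\operatorname{ad}v$ has rank at most one for some non-zero $v$ of degree $-1$ in the complexified symbol \cite{DR,OW}. Doubrov and Zelenko \cite{DZ} have recently given another, in terms of abnormal extremals. These results leave open what an infinite symmetry algebra says about the solutions of the system. Here we {\bf [i]} prove that it always allows an arbitrary function to be split off in closed form; {\bf [ii]} characterize by their symmetries the systems which can be split completely; and {\bf [iii]} classify the rank 3 distributions with infinite symmetry algebra.

We first fix our terminology. All objects are analytic over $\F=\mathbb R$ or $\mathbb C$. A \dfn{system} of \dfn{rank} $m$ is a connected submanifold $\C\subset TM$ for which $\C\to M$ is a surjective submersion with $m$-dimensional fibers $\C_x$. Its \dfn{integral curves} are the curves $\gamma$ with $\dot\gamma\in\C$. Their $k$-jets form a manifold $J^k(\C)$ of dimension $\dim M+km$. A \dfn{restriction} of $\C$ is a non-empty connected open subset, regarded as a system on its image in $M$. The system is \dfn{conical} if the Euler vector field of $TM$ is tangent to $\C$. Distributions and first order Monge equations are conical systems, and a control system $\dot x=f(x,u)$ is a system wherever $\partial f/\partial u$ is injective.

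The \dfn{symmetry algebra} $\sym(\C)$ consists of the vector fields on $M$ whose lifts to $TM$ are tangent to $\C$. We call $\C$ \dfn{completely nonholonomic} if no restriction has a non-constant first integral. For a distribution this means that it is bracket generating at generic points, and we use that term in this sense. We write $\F^q$ for the unconstrained system $T\F^q$.

A \dfn{differential map} of order $r$ from $\C$ to $\C'\subset TM'$ is a map $\Phi$ from an open subset of $J^r(\C)$ to $M'$ such that $t\mapsto\Phi(j^r\gamma(t))$ is an integral curve whenever $\gamma$ is. Two systems are \dfn{absolutely equivalent} if there are differential maps between them which are mutually inverse on non-empty open sets of jets. A system which is absolutely equivalent to $\F^m$ is \dfn{differentially flat} \cite{FLMR}. Its general solution is then given by an invertible formula in $m$ arbitrary functions.

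\begin{Definition}
The system $\C$ \dfn{splits} as $\C_0\times\F^q$, where $\C_0\subset TM_0$, if there is a map $(\pi,w):M\to M_0\times\F^q$ with the following properties. The map $d\pi$ is a submersion of $\C$ onto $\C_0$. The assignment $\gamma\mapsto(\pi\circ\gamma,w\circ\gamma)$ is a bijection from the germs of integral curves of $\C$ onto those of $\C_0\times\F^q$ whose jets lie in some open set. Its inverse is a differential map $\Phi$.
\end{Definition}

Thus the solutions of $\C$ are obtained from the solutions of $\C_0$ and $q$ arbitrary functions by differentiation alone. Our main result is the following.

\begin{ThmA}
Let $\C\subset TM$ be a completely nonholonomic system of rank $m$. Every non-empty open subset of $\C$ contains a restriction which splits as $\C_0\times\F^q$ in such a way that

\noindent{\bf [i]} $\C_0$ is completely nonholonomic of rank $m-q$, it is conical if $\C$ is, and all its restrictions have finite dimensional symmetry algebras;

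\noindent{\bf [ii]} every symmetry of $\C$ projects to a symmetry of $\C_0$;

\noindent{\bf [iii]} the order of $\Phi$ is at most $\dim M-\dim M_0$; and

\noindent{\bf [iv]} $q\geq1$ if $\sym(\C)$ is infinite dimensional.
\end{ThmA}

We say that the integral curves of $\C$ \dfn{have no differential invariants} if, for every $k$, the prolongation of $\sym(\C)$ spans the tangent space of $J^k(\C)$ at some point. Theorem A gives two necessary and sufficient conditions.

\begin{ThmB}
Let $\D$ be a bracket generating distribution of rank $m\geq2$.

\noindent{\bf [i]} $\D$ is absolutely equivalent to a bracket generating distribution with infinite dimensional symmetry algebra if and only if it is absolutely equivalent to $\D'\times\F$, for a bracket generating distribution $\D'$ of rank $m-1$.

\noindent{\bf [ii]} $\D$ is differentially flat if and only if it is absolutely equivalent to a bracket generating distribution whose integral curves have no differential invariants.
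\end{ThmB}

For $m=2$ this is the dichotomy illustrated by \eqref{two}. In the next case the factor $\D'$ is unique, and we obtain a classification.

\begin{ThmC}
A bracket generating rank 3 distribution with infinite dimensional symmetry algebra is absolutely equivalent to $\D'\times\F$, where $\D'$ is bracket generating of rank 2. Two such products are absolutely equivalent if and only if their rank 2 factors are.
\end{ThmC}

Three comments should be made about these theorems. First, the expectation that a large symmetry algebra leads to closed form solutions is discussed, with examples, by Kruglikov \cite{K2}. In control theory, Respondek and Tall \cite{RT} relate symmetry to linearizability for a single input, and Respondek \cite{R} describes symmetries of flat systems. To our knowledge Theorem A is new for distributions of every rank $m\geq3$. We assume neither that the symmetries commute nor that they are given in terms of arbitrary functions.

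Secondly, the proof rests on rank one elements of the linear isotropy algebra and on the integrability of characteristics. We take this combination from the work of Guillemin, Quillen and Sternberg on primitive pseudogroups \cite{GQS1,GQS2}. We do not need their classification, or any structure theory of transitive Lie algebras. The elimination in Lemma \ref{elim} is the classical inverse of prolongation \cite{C1914}. The new step is Proposition \ref{step}, which finds variables that can be eliminated without losing any symmetry.

Finally, our results concern generic points of analytic systems, and we do not treat the $C^\infty$ case. Theorem B is not a finite test for flatness, because the order of the equivalence is not bounded; see \cite{AP} for this difficulty. The passage to an equivalent distribution cannot be omitted, since the first order models of \cite{ANN} displayed above are themselves differentially flat.

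Section 2 introduces the vertex of a system and shows how to eliminate its integrable subdistributions. In Section 3 we produce vectors in the vertex from an infinite symmetry algebra. Theorem A is proved in Section 4, and Theorems B and C in Section 5. In Section 6 we return to first order Monge equations.

\section{The Vertex of a System}

From now on we pass to restrictions without comment. Thus $M$ is a coordinate domain, the fibers $\C_x$ are connected, and each family of subspaces that we introduce is an analytic subbundle. This is legitimate because there are finitely many such families. Each is obtained from finitely many analytic functions by algebraic operations, and is therefore analytic near a generic point.

For a distribution $G$, we denote by $\Lv_G:\Lambda^2G_x\to T_xM/G_x$ the map induced by the Lie bracket. Its kernel $\Ch G=\{a\in G\mid \Lv_G(a,\cdot)=0\}$ is the \dfn{Cauchy characteristic distribution}, which is integrable.

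For $u\in\C_x$, let $T_u\subset T_xM$ be the tangent space to the fiber $\C_x$ at $u$. The \dfn{span} and the \dfn{vertex} of $\C$ are the distributions
\[
E_x=\operatorname{span}\C_x\qquad\text{and}\qquad V_x=\bigcap_{u\in\C_x}T_u .
\]
By analyticity, both are determined by any germ of $\C_x$. If $\C$ is a distribution, then $E=V=\C$.

Let $u\in\C_x$ and $a\in V_x$. Extend them to local sections $U$ of $\C$ and $\tilde a$ of $V$, and put
\[
\tau(u,a)=[U,\tilde a](x)\ \in\ T_xM/T_u .
\]

\begin{Lemma}\label{tau}
The class $\tau(u,a)$ does not depend on the extensions and is linear in $a$. For small $b\in V_x$ we have $u+b\in\C_x$, $T_{u+b}=T_u$, and
\begin{equation}\label{shift}
\tau(u+b,a)\equiv\tau(u,a)+\Lv_V(b,a)\mod T_u .
\end{equation}
\end{Lemma}

\begin{proof}
The difference of two extensions of $a$ vanishes at $x$, and its derivative at $x$ has values in $V_x\subset T_u$. Likewise, the derivative of the difference of two extensions of $u$ has values in $T_u$. This proves the first statement. The constant vector field $b$ is tangent to $\C_x$, so translation by $b$ preserves $\C_x$ near $u$. If $\tilde b$ is a section of $V$ through $b$, then $U+\tilde b$ is a section of $\C$ through $u+b$, and \eqref{shift} follows.
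\end{proof}

\begin{Lemma}\label{elim}
Let $F\subset V$ be an integrable distribution and let $\pi:M\to M/F$ be the projection to the local leaf space. After restriction, $\C$ splits as $\C'\times\F^q$, where $\C'=d\pi(\C)$ has rank $m-q$ and $\Phi$ has order at most 1. The tangent space at $d\pi(u)$ to the fiber of $\C'$ contains the projections of $T_u$ and of $\tau(u,F_x)$.
\end{Lemma}

\begin{proof}
Choose coordinates $(y,p)$ in which $F$ is spanned by the vectors $\partial_p$. Since $F\subset V$, the velocities $\dot p$ are unconstrained. Locally, therefore, $\C$ is defined by a condition $(y,p,\dot y)\in Z$, where $Z$ is a submanifold.

Near a generic point the map $\rho(y,p,\dot y)=(y,\dot y)$ has constant rank on $Z$. Its image $\C'$ is a submanifold of $T(M/F)$ which submerses onto $M/F$. Let $q$ be the dimension of the fibers of $\rho$. A dimension count shows that $\C'$ has rank $m-q$. We can select $q$ of the functions $p$, say $w=(w^1,\dots,w^q)$, which are coordinates on these fibers. Then $(\rho,w):Z\to\C'\times\F^q$ is a local diffeomorphism, and its inverse has the form $p=\phi(y,\dot y,w)$. Hence a curve $(y(t),p(t))$ is an integral curve exactly when $y(t)$ is an integral curve of $\C'$ and $p=\phi(y,\dot y,w)$. Here $w(t)$ is subject only to open conditions. This is the required splitting.

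Finally, let $U$ be a section of $\C$ through $u$. For fixed $y$, the map $p\mapsto d\pi(U(y,p))$ has values in $\C'_y$, and its derivatives are the vectors $-d\pi[U,\partial_p]$. Since also $d\pi(\C_x)\subset\C'_y$, the last statement follows.
\end{proof}

We shall use the following elementary facts about a splitting of $\C$ over $\C_0$. First integrals of $\C_0$ pull back to first integrals of $\C$, so $\C_0$ is completely nonholonomic if $\C$ is. If $\C$ is conical, so is $\C_0$. A symmetry of $\C$ which preserves the foliation by the fibers of $\pi$ projects locally to a symmetry of $\C_0$. Lastly, a splitting of a restriction of $\C_0$ can be composed with the given one, after restricting $\C$. The numbers $q$ add, and the order of the composite is at most the sum of the orders.

\section{Characteristic Covectors of the Symmetry Algebra}

In this section $\C$ is completely nonholonomic, $n=\dim M$, and $L=\sym(\C)$ is infinite dimensional. An object is called \dfn{invariant} if it is preserved by the local flows of all $X\in L$. The distributions $E$ and $V$ are invariant, and so is $\tau$.

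The 1-jets of the elements of $L$ span a subbundle $R\subset J^1(TM)\otimes\mathbb C$. It is spanned by the jets of finitely many symmetries $X_1,\dots,X_s$, and it is invariant because $L$ is a Lie algebra. The jets in $R_x$ with zero value form the \dfn{linear isotropy algebra} $\lieh_x\subset\operatorname{End}(T_xM\otimes\mathbb C)$. Each $A\in\lieh_x$ is the linear part of a complex linear combination of the $X_i$ which vanishes at $x$.

Let $K$ be the field of fractions of the ring of analytic functions on $M$. The ring $K[\partial_1,\dots,\partial_n]$ of differential operators is filtered by order. Its graded ring is $S=K[\xi_1,\dots,\xi_n]$, and the commutator induces the Poisson bracket on $S$. The linear forms in $S$ are the vector fields with coefficients in $K$, and on these the Poisson bracket is the Lie bracket. We need the integrability of characteristics in the following form.

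\begin{Theorem}[Gabber \cite{G}]\label{gabber}
Let $\Mod$ be a module over $K[\partial_1,\dots,\partial_n]$, with an exhaustive filtration $\Mod_0\subset\Mod_1\subset\cdots$ for which $\gr\Mod$ is a finitely generated $S$-module. Then the radical of the annihilator of $\gr\Mod$ is closed under the Poisson bracket.
\end{Theorem}

\begin{Proposition}\label{char}
After restriction, there is an invariant integrable distribution $N\neq TM$ with the following property. At each point $x$, the annihilator of $N_x$ is spanned by complex covectors $\xi$ such that $\xi|_{E_x}\neq0$ and $\xi\otimes v\in\lieh_x$ for some $v\neq0$.
\end{Proposition}

\begin{proof}
Let $\Mod$ be the module of all maps $L\to K$ of the form $X\mapsto\sum_iP_i(X^i)$, where the $P_i$ are differential operators. Filter $\Mod$ by the order of the $P_i$. Then $\gr\Mod$ is a graded quotient of $S^n$. Let $J$ be the radical of its annihilator, and let $N$ be the space of linear forms in $J$. By Theorem \ref{gabber}, $N$ defines an integrable distribution.

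Suppose that $J$ contained all the $\xi_i$. Then $\gr_k\Mod=0$ for some $k\geq1$. The derivatives of order $k$ of every $X\in L$ would then be fixed $K$-linear combinations of its derivatives of lower order. At a point where the coefficients are analytic, $X$ would be determined by its $(k-1)$-jet. This is impossible since $\dim L=\infty$. Hence $N\neq TM$. As $J$ is homogeneous, it also follows that no minimal prime of $J$ contains all the $\xi_i$.

To see that $N$ is invariant, let $Y\in L$ act on $\Mod$ by
\[
(Y\cdot P)(X)=Y(P(X))-P([Y,X]).
\]
This action preserves the filtration. On $\gr\Mod$ it satisfies $Y\cdot(f\mu)=\{Y,f\}\mu+f\,(Y\cdot\mu)$ for $f\in S$. The annihilator of $\gr\Mod$ is therefore stable under the derivation $\{Y,\cdot\}$. In characteristic zero so is its radical, and hence $[Y,N]\subset N$.

Next we show that no minimal prime $\mathfrak p$ of $J$ contains $E$. Choose $c\notin\mathfrak p$ which lies in all the other minimal primes. If $f,g\in\mathfrak p$, then $cf,cg\in J$, and so
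\[
c^2\{f,g\}\equiv\{cf,cg\}\equiv0\mod\mathfrak p .
\]
Thus $\mathfrak p$ is closed under the Poisson bracket, and its linear forms define an integrable distribution different from $TM$. Since $\C$ is completely nonholonomic, this distribution does not contain $E$.

Let $\bar K$ be the algebraic closure of $K$, and let $\Xi$ be the set of zeros of $J$ in $\bar K^n$ which do not annihilate $E$. Suppose that a linear form $\ell\in S$ vanishes on $\Xi$. By the Nullstellensatz, $\ell e\in J$ for every $e\in E$. By the previous paragraph, $\ell$ lies in every minimal prime of $J$, so $\ell\in N$. The span of $\Xi$ is Galois invariant and hence defined over $K$. It is therefore the annihilator of $N$.

Now let $\xi\in\Xi$. Since $\xi$ lies in the support of $\gr\Mod$, Nakayama's lemma shows that the fiber of $\gr\Mod$ at $\xi$ is non-zero. So there is a non-zero $v\in\bar K^n$ with $\sum_i\sigma_i(\xi)v^i=0$ for all $\sigma$ in the kernel of $S^n\to\gr\Mod$. In particular, if every $X\in L$ satisfies an equation $\sum a_i^j\partial_jX^i+\sum b_iX^i=0$ over $K$, then $\sum a_i^j\xi_jv^i=0$. The 1-jet with value $0$ and linear part $\xi\otimes v$ therefore lies in the $\bar K$-span of the 1-jets of $L$.

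Finitely many of these covectors $\xi$ span the annihilator of $N$. Their components, and those of the corresponding vectors $v$, are algebraic over $K$. They are thus complex valued analytic functions on a smaller open set, and the proposition follows.
\end{proof}

If $\F=\mathbb R$, we now extend $\C$, $N$, $\lieh$ and $X_1,\dots,X_s$ holomorphically to a complex neighborhood of a real point, and we argue there. Only real distributions will be substituted into Lemma \ref{elim}.

\begin{Definition}
An element $A=\xi\otimes v\in\lieh_x$ is \dfn{admissible} if $v\neq0$, $\xi|_{N_x}=0$ and $\xi|_{E_x}\neq0$.
\end{Definition}

By Proposition \ref{char}, admissible elements exist, and the common kernel of their covectors is $N_x$.

\begin{Lemma}\label{rankone}
Let $A=\xi\otimes v$ be admissible. Then

\noindent{\bf [i]} $v\in V_x$;

\noindent{\bf [ii]} $\xi(u)\Lv_V(v,a)+\xi(a)\tau(u,v)\equiv0 \bmod T_u$ for all $u\in\C_x$ and $a\in V_x$; and

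\noindent{\bf [iii]} $\Lv_V(v,a)=0$ for all $a\in V_x$ with $\xi(a)=0$.
\end{Lemma}

\begin{proof}
{\bf [i]} There is a flow of symmetries which fixes $x$ and acts on $T_xM$ by $e^{tA}$. Hence $Au=\xi(u)v$ lies in $T_u$. Since $\xi|_{E_x}\neq0$, we have $\xi(u)\neq0$ on a dense subset of $\C_x$. By continuity, $v\in T_u$ for all $u$.

\noindent{\bf [ii]} The map $e^{tA}-1$ has values in $V_x$. So $T_{e^{tA}u}=T_u$, and $e^{tA}$ induces the identity on $T_xM/T_u$. The invariance of $\tau$ gives $\tau(e^{tA}u,e^{tA}a)=\tau(u,a)$. Now differentiate at $t=0$ and use \eqref{shift}.

\noindent{\bf [iii]} By {\bf [ii]}, $\Lv_V(v,a)$ lies in $T_u/V_x$ for a dense set of $u$, and hence for all $u$. The intersection of these spaces is zero.
\end{proof}

\begin{Corollary}\label{novertex}
A completely nonholonomic system whose vertex vanishes at generic points has a finite dimensional symmetry algebra.
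\end{Corollary}

\section{The Splitting Theorem}

Theorem A follows by induction from the next result.

\begin{Proposition}\label{step}
Let $\C$ be completely nonholonomic with $\dim\sym(\C)=\infty$. After restriction, there is an invariant integrable distribution $P\neq0$ such that $\C$ splits as $\C'\times\F^q$, where $\C'$ is the projection of $\C$ to $M/P$. The order of $\Phi$ is at most the rank of $P$.
\end{Proposition}

The distributions $\Ch V$ and $\Ch(V\cap N)$ are invariant, integrable, defined over $\F$ and contained in $V$. If either is non-zero, we take it for $P$ and apply Lemma \ref{elim}. We may therefore assume that
\begin{equation}\label{nocauchy}
\Ch V=0\qquad\text{and}\qquad\Ch(V\cap N)=0 .
\end{equation}
This happens, for example, for a contact distribution. The next two lemmas show that under \eqref{nocauchy} the vertex always contains a sum of contact-like pieces.

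Let $W_x\subset V_x$ be the span of the vectors $v$ of all admissible elements $\xi\otimes v$. Then $W$ is a non-zero invariant distribution, defined over $\F$. Call two admissible elements $\xi\otimes v$ and $\xi'\otimes v'$ \dfn{linked} if $\xi(v')\neq0$.

\begin{Lemma}\label{classes}
Assume \eqref{nocauchy}.

\noindent{\bf [i]} $W\cap N=0$.

\noindent{\bf [ii]} For each admissible $A=\xi\otimes v$ there is a non-zero $z_A\in T_xM/V_x$ with $\Lv_V(v,a)=\xi(a)z_A$ for all $a\in V_x$. Linking is symmetric, and every admissible element is linked to some admissible element.

\noindent{\bf [iii]} The equivalence relation generated by linking has finitely many classes. If $W_i$ is the span of the vectors of the $i$-th class, then $W=W_1\oplus\dots\oplus W_r$ and each $W_i$ is invariant. The covectors of the $i$-th class vanish on $W_j$ for $j\neq i$, and their common kernel in $W_i$ is zero.
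\end{Lemma}

\begin{proof}
{\bf [i]} All admissible covectors vanish on $N$, so $\Lv_V(W,V\cap N)=0$ by Lemma \ref{rankone}. Thus the bracket of a section of $W\cap N$ with a section of $V\cap N$ lies in $V$. It also lies in $N$, because $N$ is integrable. Hence $W\cap N\subset\Ch(V\cap N)=0$.

\noindent{\bf [ii]} The map $\Lv_V(v,\cdot)$ vanishes on $V_x\cap\ker\xi$, and it is non-zero because $\Ch V=0$. This gives $z_A$. By skew-symmetry, $\xi(v')z_A=-\xi'(v)z_{A'}$, so linking is symmetric. By {\bf [i]} we have $v\notin N_x$, and so $\xi'(v)\neq0$ for some admissible $A'$.

\noindent{\bf [iii]} By definition, the covectors of one class vanish on the vectors of the other classes. A vector in $W_i$ which is annihilated by the covectors of the $i$-th class therefore lies in $N_x$, and is zero by {\bf [i]}. It follows that the sum of the $W_i$ is direct, and so there are finitely many classes. The $W_i$ are exactly the minimal non-zero subspaces of $W_x$ which are stable under all admissible elements. They are thus determined algebraically by $\lieh$, $N$ and $E$. Flows of symmetries permute them, and by continuity preserve each one.
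\end{proof}

If $G$ is an invariant distribution and $A\in\lieh_x$, then $AG_x\subset G_x$ and
\begin{equation}\label{der}
A\,\Lv_G(a,b)=\Lv_G(Aa,b)+\Lv_G(a,Ab).
\end{equation}
For $I\subset\{1,\dots,r\}$, put $W_I=\bigoplus_{i\in I}W_i$ and $P_I=W_I+[W_I,W_I]$. Let $P=W+[W,W]$, and let $Q_i$ be the distribution $P_I$ for the complement $I$ of $\{i\}$. All these distributions are invariant, and $P$ is defined over $\F$.

\begin{Lemma}\label{contact}
Assume \eqref{nocauchy}.

\noindent{\bf [i]} Every $P_I$ is integrable.

\noindent{\bf [ii]} $\Lv_W(W_i,W_j)=0$ for $i\neq j$. On $W_i$ we have $\Lv_W=\omega_i\,\zeta_i$, where $\omega_i$ is a non-degenerate 2-form and the vectors $\zeta_1,\dots,\zeta_r$ span $P/W$.

\noindent{\bf [iii]} $W_i\cap Q_i=0$.

\noindent{\bf [iv]} There are line fields $F_i\subset W_i$ for which $F=F_1\oplus\dots\oplus F_r$ is integrable and defined over $\F$.
\end{Lemma}

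\begin{proof}
{\bf [i]} The Lie bracket induces an invariant bilinear map
\[
\beta:W_I\times(P_I/W_I)\to TM/P_I .
\]
Let $A=\xi\otimes v$ belong to a class in $I$. The image of $A$ lies in $W_I$, so $A$ acts as zero on $P_I/W_I$ and on $TM/P_I$. Invariance gives $\xi(a)\beta(v,\cdot)=0$ for all $a\in W_I$. By Lemma \ref{classes}{\bf [ii]}, $\xi$ does not vanish on $W_I$. Hence $\beta(v,\cdot)=0$, and since such vectors $v$ span $W_I$, we get $[W_I,P_I]\subset P_I$. The Jacobi identity now gives $[P_I,P_I]\subset P_I$.

\noindent{\bf [ii]} Apply \eqref{der} with $G=W$ and an admissible $A=\xi\otimes v$. The left-hand side is zero. Choosing $a\in W_x$ with $\xi(a)=1$, we find that
\[
\Lv_W(v,b)=\xi(b)\zeta_A\quad\text{for all }b\in W_x,\qquad\text{where }\zeta_A=\Lv_W(v,a).
\]
This proves the first statement. The vector $\zeta_A$ projects to $z_A$, so it is non-zero. By skew-symmetry, linked elements have proportional vectors $\zeta_A$. Thus all the $\zeta_A$ of the $i$-th class are multiples of one vector $\zeta_i$, and $\Lv_W=\omega_i\zeta_i$ on $W_i$. Since $\omega_i(v,\cdot)$ is a non-zero multiple of $\xi|_{W_i}$, Lemma \ref{classes}{\bf [iii]} shows that $\omega_i$ is non-degenerate. The values of $\Lv_W$ span $P/W$ by definition.

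\noindent{\bf [iii]} Let $G=\bigoplus_{j\neq i}W_j$, and let $A=\xi\otimes v$ belong to the $i$-th class. Then $A$ vanishes on $G$, and \eqref{der} gives $AQ_i\subset G\cap W_i=0$. So all covectors of the $i$-th class vanish on $Q_i$, and we apply Lemma \ref{classes}{\bf [iii]}.

\noindent{\bf [iv]} By {\bf [i]} and {\bf [iii]}, we can choose $\dim W_i-1$ first integrals $f_{ik}$ of $Q_i$ whose differentials are independent on $W_i$. Let $F_i$ be their common kernel in $W_i$. Since $W_j\subset Q_i$ for $j\neq i$, we have
\[
F=W\cap\bigcap_{i,k}\ker df_{ik}.
\]
The bracket of sections of $F_i$ and $F_j$ lies in $W$. For $i\neq j$ this follows from {\bf [ii]}, and for $i=j$ it holds because $F_i$ is a line field. This bracket also annihilates every $f_{ik}$, so $F$ is integrable.

If $\F=\mathbb R$, complex conjugation permutes the $W_i$. When $W_i$ is real, so is $Q_i$, and we take the $f_{ik}$ to be real. For a conjugate pair we take conjugate functions. Then $F$ is real.
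\end{proof}

The distribution $F$ is not invariant. It serves only as an intermediate step in the elimination of $P$.

\begin{proof}[Proof of Proposition \ref{step}]
Assume \eqref{nocauchy}. Since $F\subset V$, Lemma \ref{elim} splits $\C$ over a system $\C''$ on $M/F$. The distribution $P$ descends to an integrable distribution $P/F$ on $M/F$. We claim that $P/F$ lies in the vertex of $\C''$.

For $u\in\C_x$, let $T''_u\subset T_xM$ be the inverse image of the tangent space to the fiber of $\C''$ at the projection of $u$. These spaces have constant dimension and depend continuously on $u$. By Lemma \ref{elim}, $T''_u$ contains $T_u\supset W_x$ and $\tau(u,F_x)$. By Lemma \ref{contact}{\bf [ii]}, it suffices to show that $\zeta_i\in T''_u/W_x$ for each $i$ and a dense set of $u$.

Let $\xi\otimes v$ belong to the $i$-th class, and choose $a\in W_i$ with $\xi(a)=1$. Lemma \ref{rankone}{\bf [ii]} shows that $\tau(u,v)$ is a multiple of $\zeta_i$ modulo $T_u$. By linearity the same is true of $\tau(u,e)$, where $e$ spans $F_i$. So $\zeta_i\in T''_u/W_x$ unless
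\begin{equation}\label{bad}
\zeta_i\not\equiv0\mod T_u\qquad\text{and}\qquad\tau(u,e)=0 .
\end{equation}
Suppose that \eqref{bad} holds at $u$, and choose $b\in W_i$ with $\omega_i(b,e)=1$. By \eqref{shift}, $\tau(u+tb,e)\equiv t\zeta_i\not\equiv0$ for small $t\neq0$. Thus \eqref{bad} does not hold on any open subset of $\C_x$, and the claim is proved.

We can now apply Lemma \ref{elim} to $\C''$ and $P/F$, and compose the two splittings. The order is at most 2, while the rank of $P$ is at least 3.
\end{proof}

\begin{proof}[Proof of Theorem A]
Begin with any restriction in the given open set and its trivial splitting, with $q=0$. Suppose that we have a splitting over a system $\C_1$ to which all symmetries of $\C$ project. If some restriction of $\C_1$ has an infinite dimensional symmetry algebra, apply Proposition \ref{step} to that restriction and compose the splittings. The distribution $P$ is invariant under all symmetries of the restriction, so the symmetries of $\C$ project to the new base.

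The dimension of the base decreases at each step, and so the process stops. It stops at a system $\C_0$, possibly on a point, which satisfies {\bf [i]} and {\bf [ii]}. The bound in Proposition \ref{step} gives {\bf [iii]}.

Suppose finally that $q=0$, so that integral curves are determined by their projections to $M_0$. If a symmetry $X$ projects to zero, then its flow fixes every integral curve, and $X=0$. Hence $\sym(\C)$ embeds in $\sym(\C_0)$ and is finite dimensional. This proves {\bf [iv]}.
\end{proof}

\section{Absolute Equivalence and Distributions of Rank 3}

We first sharpen part {\bf [iv]} of Theorem A. Let $o_k$ be the maximal dimension of the span of the prolonged symmetries at a point of $J^k(\C)$.

\begin{Proposition}\label{growth}
In Theorem A we have $q\geq\limsup_k\, o_k/k$. In particular, suppose that $\C$ is conical and that its integral curves have no differential invariants. Then $M_0$ is a point and $\C$ is differentially flat. The $m$ arbitrary functions can be taken to be functions on $M$, and the general solution has order at most $\dim M$.
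\end{Proposition}

\begin{proof}
By analyticity, $o_k$ is attained on a dense open subset of $J^k(\C)$, so it is unchanged by restriction. Since $\pi\circ\Phi$ is the natural projection, the map $J^k(\C)\to J^k(\C_0)$ is a submersion. Its fibers have dimension $\dim M-\dim M_0+kq$. Therefore
\[
o_k\leq\dim\sym(\C_0)+\dim M-\dim M_0+kq,
\]
which gives the first statement. If there are no differential invariants, then $o_k=\dim M+km$, and so $q=m$. A conical system of rank 0 is the zero section, and this is completely nonholonomic only on a point.
\end{proof}

A conical system $\C$ of rank $m\geq1$ determines a \dfn{canonical distribution} of rank $m$ on its manifold of directions $\mathbb P\C$. At the direction $[u]$, this distribution is the inverse image of the line $\F u$. The map $\gamma\mapsto[\dot\gamma]$ is an absolute equivalence between $\C$ and its canonical distribution. The two systems have the same first integrals.

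\begin{proof}[Proof of Theorem B]
The splitting in Theorem A can be found in any open set of velocities, and it applies to all jets above these velocities. It can therefore be composed with any given absolute equivalence.

\noindent{\bf [i]} By Theorem A, a distribution of rank $m$ with infinite dimensional symmetry algebra is absolutely equivalent to $(\C_0\times\F^{q-1})\times\F$. Take for $\D'$ the canonical distribution of $\C_0\times\F^{q-1}$. Conversely, $\D'\times\F$ has the symmetries $f(w)\partial_w$.

\noindent{\bf [ii]} One implication is Proposition \ref{growth}. For the other, note that all immersed curves in $\F^m$ are locally equivalent under diffeomorphisms.
\end{proof}

For Theorem C we use the following result of Cartan \cite{C1914} (see also \cite{K1}). Near a generic point, a bracket generating rank 2 distribution is an iterated prolongation either of $\F^2$ or of a distribution with growth vector $(2,3,5,\dots)$. Prolongation is an absolute equivalence. The next lemma is Hilbert's argument \cite{H}, with parameters.

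\begin{Lemma}\label{hilbert}
Let $\D$ have growth vector $(2,3,5,\dots)$. Let $\Psi$ be a differential map from a product $\C\times\F$ to $\D$, whose prolongations to all the spaces $J^k(\D)$ are submersions. Then $\Psi$ does not depend on the factor $\F$.
\end{Lemma}

\begin{proof}
Take a frame $X_1,X_2$ of $\D$, put $X_3=[X_1,X_2]$, $X_4=[X_1,X_3]$, $X_5=[X_2,X_3]$, and complete these fields to a frame with structure functions $c$. For a vector field $Y$ on the jet space of $\C\times\F$, let $\widehat Y$ be the column of components of $d\Psi(Y)$ in this frame. Then
\begin{equation}\label{mc}
\widehat{[Y,Y']}=Y\widehat{Y'}-Y'\widehat Y+c(\widehat Y,\widehat{Y'}).
\end{equation}
Let $D$ be the total derivative, and let $\partial_j=\partial/\partial w^{(j)}$, where $w$ is the coordinate on $\F$. With $\partial_{-1}=0$ we have $[\partial_j,D]=\partial_{j-1}$. Put $u=\widehat D$ and $Z_j=\widehat{\partial_j}$. Only the components $u^1,u^2$ of $u$ can be non-zero, and we work where $u^1\neq0$. By \eqref{mc},
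\begin{equation}\label{rec}
Z_{j-1}=\partial_ju-DZ_j+c(Z_j,u).
\end{equation}

Suppose that some $Z_s$ is not proportional to $u$, and take $s$ maximal. By \eqref{rec} with $j=s+1$, only the first two components of $Z_s$ can be non-zero. By \eqref{rec} with $j=s$, only the first three components of $Z_{s-1}$ can be non-zero, and $Z^3_{s-1}\neq0$. Now apply \eqref{mc} to $[\partial_s,\partial_{s-1}]=0$. The fourth and fifth components give $Z^1_sZ^3_{s-1}=Z^2_sZ^3_{s-1}=0$, which is a contradiction.

Hence $Z_j=\lambda_ju$ for all $j$, and \eqref{rec} says that $f=u^1$ and $f=u^2$ satisfy
\begin{equation}\label{density}
\partial_jf=(\lambda_{j-1}+D\lambda_j)f+\lambda_jDf\qquad\text{for all }j\geq0 .
\end{equation}
The ratio $\varphi$ of two solutions of \eqref{density} satisfies $\partial_j\varphi=\lambda_jD\varphi$, and then $D\varphi$ is again a solution of \eqref{density}. So the functions $\varphi_0=u^2/u^1$ and $\varphi_{k+1}=D\varphi_k/u^1$ satisfy $\partial_j\varphi_k=Z^1_j\varphi_{k+1}$.

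If some $Z_j\neq0$, then $\varphi_0=Z^2_j/Z^1_j$ and $\varphi_{k+1}=\partial_j\varphi_k/Z^1_j$. All the $\varphi_k$ are then functions on the finite dimensional domain of $\Psi$. But they are functionally independent, because the prolongations of $\Psi$ are submersions. Thus every $Z_j$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem C]
The first statement is contained in Theorem B. Suppose that $\D_1\times\F$ and $\D_2\times\F$ are absolutely equivalent. By Cartan's result, we may assume that each $\D_i$ is either $\F^2$ or has growth vector $(2,3,5,\dots)$. If both are $\F^2$, there is nothing to prove, so let $\D_2$ be of the second kind.

Lemma \ref{hilbert} applies to the $\D_2$-component of the equivalence. If $\D_1$ were $\F^2$, this component would be independent of each of the three factors of $\F^3$, which is absurd. So the lemma applies in both directions. The equivalence and its inverse therefore induce differential maps between $\D_1$ and $\D_2$, and these are mutually inverse. The converse is clear.
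\end{proof}

\section{Infinitesimal Symmetries of First Order Monge Equations}

Consider an arbitrary system of Monge equations
\begin{equation}\label{monge}
\frac{dz^\alpha}{dx}=F^\alpha(x,y,z,p),\qquad p^i=\frac{dy^i}{dx},\qquad 1\leq i\leq d .
\end{equation}
It is the conical system $\C$ formed by the non-zero multiples of the vectors $(1,p,F)$. Its canonical distribution $\D$ is spanned by $X=\partial_x+p^i\partial_{y^i}+F^\alpha\partial_{z^\alpha}$ and the fields $\partial_{p^i}$.

\begin{Corollary}
Let $d\geq2$ and let $\D$ be bracket generating. If $\sym(\D)$ is infinite dimensional, then near a generic point there are functions $a,b^i,c^\alpha$ of $(x,y,z)$ alone, not all zero, such that
\begin{equation}\label{cyl}
c^\alpha=aF^\alpha+(b^i-ap^i)\frac{\partial F^\alpha}{\partial p^i}.
\end{equation}
\end{Corollary}

\begin{proof}
We first recall why all symmetries are prolonged point symmetries, as they are for the models of \cite{ANN}. For $v\in\D$, the map $\Lv_\D(v,\cdot)$ has rank at most 1 if $v$ lies in the span of the $\partial_{p^i}$, and it has rank $d$ otherwise. Since $d\geq2$, this span is invariant. Every symmetry of $\D$ therefore projects locally to a symmetry of $\C$ and is its prolongation. By Corollary \ref{novertex}, the vertex of $\C$ contains a non-zero vector $(a,b,c)$. This is condition \eqref{cyl}.
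\end{proof}

Geometrically, \eqref{cyl} says that the projective variety $\mathbb P\C_x$ is a cone. If $F^\alpha=F^\alpha_{ij}p^ip^j$ are linearly independent constant quadratic forms, it holds exactly when these forms have a common kernel.

The corollary also applies where Tanaka's criterion does not. Take a single equation $dz/dx=F(p^1,p^2)$, where the graph of $F$ is the tangent developable of a non-planar curve. The Hessian of $F$ has rank one, so the symbol of $\D$ is that of $dz/dx=(p^2)^2$ with $y^1$ unconstrained. Its Tanaka prolongation is infinite dimensional. But the developable is not a cone, and so $\sym(\D)$ is finite dimensional.

Finally, we verify the statement in the introduction that the first order models of \cite{ANN} are differentially flat. The method is classical; see \cite{Z}. Let $F$ depend on $p$ alone, and suppose that the $n$ components of $v(p)=(1,p,F(p))$ are linearly independent functions. An integral curve satisfies $\dot\gamma=\lambda\,v(p(t))$. For generic $p(t)$ the vectors $v,\dot v,\dots,v^{(n-1)}$ form a basis. Let $\eta$ be the last covector of the dual basis, and put $h=\eta(\gamma)$. Then $\eta^{(i)}(v^{(j)})$ vanishes for $i+j\leq n-2$ and equals $\pm1$ for $i+j=n-1$. Hence
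\[
h^{(i)}=\eta^{(i)}(\gamma),\qquad 0\leq i\leq n-1,
\]
and these linear equations determine $\gamma$. Conversely, for arbitrary generic $p(t)$ and $h(t)$, their solution satisfies $\eta^{(i)}(\dot\gamma)=0$ for $i\leq n-2$, so $\dot\gamma$ is a multiple of $v(p)$. Thus $\C$ is absolutely equivalent to $\F^{d+1}$.

The simple symmetry algebras of these models are therefore not preserved by absolute equivalence. By contrast, Theorem B and Hilbert's theorem show that every bracket generating distribution absolutely equivalent to the second equation in \eqref{two} has a finite dimensional symmetry algebra.

\begin{thebibliography}{99}

\bibitem{ANN} I. Anderson, Z. Nie and P. Nurowski, \emph{Non-rigid parabolic geometries of Monge type}, Adv. Math. 277 (2015), 24--55.

\bibitem{AP} D. Avanessoff and J.-B. Pomet, \emph{Flatness and Monge parameterization of two-input systems, control-affine with 4 states or general with 3 states}, ESAIM Control Optim. Calc. Var. 13 (2007), 237--264.

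\bibitem{C1910} \'E. Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. 27 (1910), 109--192.

\bibitem{C1914} \'E. Cartan, \emph{Sur l'\'equivalence absolue de certains syst\`emes d'\'equations diff\'erentielles et sur certaines familles de courbes}, Bull. Soc. Math. France 42 (1914), 12--48.

\bibitem{DR} B. Doubrov and O. Radko, \emph{Graded nilpotent Lie algebras of infinite type}, J. Lie Theory 20 (2010), 525--541.

\bibitem{DZ} B. Doubrov and I. Zelenko, \emph{Generalized pseudo-product structures and finite type distributions via abnormal extremals}, arXiv:2605.12307.

\bibitem{FLMR} M. Fliess, J. L\'evine, P. Martin and P. Rouchon, \emph{Flatness and defect of non-linear systems: introductory theory and examples}, Internat. J. Control 61 (1995), 1327--1361.

\bibitem{G} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. 103 (1981), 445--468.

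\bibitem{GQS1} V. Guillemin, D. Quillen and S. Sternberg, \emph{The classification of the complex primitive infinite pseudogroups}, Proc. Nat. Acad. Sci. U.S.A. 55 (1966), 687--690.

\bibitem{GQS2} V. Guillemin, D. Quillen and S. Sternberg, \emph{The integrability of characteristics}, Comm. Pure Appl. Math. 23 (1970), 39--77.

\bibitem{H} D. Hilbert, \emph{\"Uber den Begriff der Klasse von Differentialgleichungen}, Math. Ann. 73 (1912), 95--108.

\bibitem{K1} B. Kruglikov, \emph{Finite-dimensionality in Tanaka theory}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 75--90.

\bibitem{K2} B. Kruglikov, \emph{Symmetry, compatibility and exact solutions of PDEs}, arXiv:1111.5856.

\bibitem{OW} A. Ottazzi and B. Warhurst, \emph{Contact and 1-quasiconformal maps on Carnot groups}, J. Lie Theory 21 (2011), 787--811.

\bibitem{R} W. Respondek, \emph{Symmetries and minimal flat outputs of nonlinear control systems}, in New Trends in Nonlinear Dynamics and Control and their Applications, Lecture Notes in Control and Inform. Sci. 295, Springer, 2003, 65--86.

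\bibitem{RT} W. Respondek and I. A. Tall, \emph{Nonlinearizable single-input control systems do not admit stationary symmetries}, Systems Control Lett. 46 (2002), 1--16.

\bibitem{T} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970), 1--82.

\bibitem{Z} P. Zervos, \emph{Le probl\`eme de Monge}, M\'emorial des Sciences Math\'ematiques 53, Gauthier-Villars, 1932.

\end{thebibliography}

\end{document}
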